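\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\alp}{\alpha}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\inte}{\int_{\mathbb{R}^2}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A Variational Proof of Local Uniqueness for Ground States of
Rotating Attractive Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a planar attractive Bose-Einstein condensate whose trap $V(x)$ rotates at a fixed subcritical velocity. For a class of traps without symmetry, Guo, Luo and Peng proved that the ground state is unique up to a constant phase when the coupling constant $a$ lies just below its critical value $a^*$. We give a short proof of their theorem by comparing energies: a ground state is split into a scale, a center and a profile, and the profiles of two ground states are exchanged. The proof needs no Pohozaev identity, no pointwise estimate of ground states and no expansion of their imaginary parts. It never differentiates $V(x)$, and so it also applies to continuous traps.
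\end{abstract}

\vskip 0.05truein
\noindent{\it Keywords:} Bose-Einstein condensates; rotating traps; local uniqueness; energy comparison

\section{Introduction}

A trapped Bose-Einstein condensate whose atoms attract each other collapses when the interaction exceeds a threshold, and it responds to rotation very differently from a repulsive one; see the reviews \cite{D,F}. In two dimensions, its mean-field description is given by the Gross-Pitaevskii functional
\begin{equation}\label{f}
F_a(u):=\inte\big(|\nabla u|^2+V(x)|u|^2\big)dx-\frac a2\inte|u|^4dx-\Omega\,\ell(u),
\qquad \ell(u):=\im\inte\bar u\,x^\perp\cdot\nabla u\,dx.
\end{equation}
Here $x^\perp=(-x_2,x_1)$, the constant $a>0$ measures the attraction, and the trap $V(x)\ge0$ rotates at the velocity $\Omega\ge0$. By {\bf ground states} we mean the minimizers of
\begin{equation}\label{ea}
e_F(a):=\inf_{\{u\in\h,\ \|u\|_2=1\}}F_a(u),\qquad
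\h:=\Big\{u\in H^1(\R^2,\mathbb C):\ \inte V(x)|u|^2dx<\infty\Big\}.
\end{equation}
The threshold of collapse is $a^*:=\|w\|_2^2$, where $w\in H^1(\R^2)$ is the positive radial solution, unique by \cite{K}, of
\begin{equation}\label{Kwong}
-\Delta w+w-w^3=0\ \ \hbox{in}\ \ \R^2.
\end{equation}

Without rotation, Guo and Seiringer \cite{GS} described how ground states concentrate as $a\nearrow a^*$. Guo, Lin and Wei \cite{GLW} then proved their uniqueness in this limit for a class of homogeneous traps, by means of Pohozaev identities. With rotation, one assumes that
\begin{equation}\label{AV}
\liminf_{|x|\to\infty}\frac{V(x)}{|x|^2}>0,
\end{equation}
and introduces the effective trap and the critical velocity
\begin{equation}\label{Omega}
V_\Omega(x):=V(x)-\frac{\Omega^2}4|x|^2,\qquad
\Omega^*:=\sup\Big\{\Omega>0:\ \lim_{|x|\to\infty}V_\Omega(x)=\infty\Big\}.
\end{equation}
The direct method gives the following part of \cite[Theorem 1.1]{GLY}.

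\vskip 0.05truein
\noindent{\bf Theorem A.} {\em Let $0\le V\in L^\infty_{loc}(\R^2)$ satisfy \eqref{AV}. Then $e_F(a)$ is attained whenever $0\le\Omega<\Omega^*$ and $0\le a<a^*$.}
\vskip 0.05truein

The limit profile of these minimizers was identified by Lewin, Nam and Rougerie \cite{LNR} and by Guo, Luo and Yang \cite{GLY}; see \cite{DNR} for the critical velocity. Uniqueness for $V(x)=|x|^2$ was obtained in \cite{GLY} by an argument based on radial symmetry. Traps without symmetry were treated by Guo, Luo and Peng \cite{GLP}, who extended the Pohozaev method of \cite{GLW} to complex-valued minimizers. Our aim is to prove their theorem in a simpler way. We first describe the admissible traps.

\begin{defn}
Given $p>0$, we say that $h:\R^2\to\R$ is homogeneous of degree $p$ when $h(tx)=t^ph(x)$ for all $t>0$ and $x\in\R^2$.
\end{defn}

\begin{enumerate}
\item[($V$).] $0<V_\Omega(x)\le Ce^{\gamma|x|}$ for all $x\ne0$ and some $C,\gamma>0$. Moreover, $V_\Omega(x)=h(x)+o(|x|^p)$ as $x\to0$, where $h\in C(\R^2)$ is homogeneous of degree $p\in(0,2]$ and $h(x)\to\infty$ as $|x|\to\infty$.
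\end{enumerate}
Such an $h$ is comparable to $|x|^p$. The associated function
\begin{equation}\label{H}
H(y):=\inte h(x+y)w^2(x)dx
\end{equation}
is therefore positive and tends to infinity with $|y|$. It is of class $C^2$, see the proof of Lemma \ref{lemP}.

\begin{ex}\label{ex}
Let $V(x)=|x|^2+x_1^2+|x|^p$ with $0<p<2$, so that $\Omega^*=2$. For $0\le\Omega<2$, $(V)$ holds with $h(x)=|x|^p$. Here $H$ is radial, and $\Delta H>0$ because $\Delta h=p^2|x|^{p-2}$. Hence the origin is the only minimum point of $H$, and $D^2H(0)$ is positive definite.
\end{ex}

\begin{thm}\label{thm}
Let $V\in C(\R^2)$ satisfy \eqref{AV}, fix $0\le\Omega<\Omega^*$, and assume $(V)$. Suppose that $H$ has only one global minimum point $y_0$, and that $\det D^2H(y_0)\ne0$. Then, for all $a<a^*$ sufficiently close to $a^*$, the problem $e_F(a)$ has a minimizer $u_a$, and every minimizer equals $e^{i\theta}u_a$ for some constant $\theta\in[0,2\pi)$.
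\end{thm}

Theorem \ref{thm} contains \cite[Theorem 1.1]{GLP}. There $H$ is assumed to have a unique critical point, which is non-degenerate; this point must be the only global minimum point of $H$. In addition, \cite{GLP} requires $1<p\le2$, $h\in C^1$, local H\"older continuity of $\nabla V$, and conditions on $\nabla V_\Omega$ at the origin and at infinity. We use none of these, so that the traps of Example \ref{ex} with $p\le1$ are also covered.

The argument of \cite{GLP}, which is the only earlier proof known to us, starts from the exact blow-up rate and normalizes the difference of two minimizers in $L^\infty$. The limit of this difference is a combination of one dilation mode and two translation modes, and the three coefficients are shown to vanish by Pohozaev identities. To control the rotation in those identities, one needs pointwise bounds for the minimizers, their difference and the gradients of both, together with an expansion of the imaginary part of the difference.

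We remove these three modes at the start. Up to a phase, a minimizer is written as $T_\xi v$, where $T_\xi$ is a dilation followed by a magnetic translation. The parameter $\xi\in\R^3$ is read off from the $L^4$ norm and the center of mass. With $\alp:=(1-a/a^*)^{1/(2+p)}$, the rescaled energy of the profile $v$ is, up to a constant, a quadratic form $K_\xi(v)$. Given two minimizers $T_{\xi_1}v_1$ and $T_{\xi_2}v_2$, we exchange their profiles, that is, we study $g_a(\xi):=K_\xi(v_2)-K_\xi(v_1)$ at $\xi_1$ and $\xi_2$. The non-degeneracy of $w$ and that of $y_0$ give, respectively,
\begin{equation}\label{i1}
g_a(\xi_1)\ge c\|v_2-v_1\|_{H^1}^2\quad\hbox{and}\quad g_a(\xi_2)\le-c\,\alp^{2+p}|\xi_2-\xi_1|^2.
\end{equation}
On the other hand, the leading part of $K_\xi$ does not depend on $\xi$, and $x^\perp\cdot\nabla w=0$. This leads to
\begin{equation}\label{i2}
g_a(\xi_1)-g_a(\xi_2)\le o(\alp^2)\,|\xi_2-\xi_1|\,\|v_2-v_1\|_{H^1}.
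\end{equation}
Since $p\le2$, \eqref{i1} and \eqref{i2} force $v_1=v_2$ and $\xi_1=\xi_2$.

Several ingredients are borrowed. The energy bounds of Section 2 follow \cite{GS}. The convergence in $H^2$ and the use of Agmon's weighted estimate \cite{Ag} follow \cite{LNR}. The magnetic translation, the choice of the phase and the identity $x^\perp\cdot\nabla w=0$ are used in \cite{LNR,GLY,GLP}. Splitting off the symmetry parameters to gain coercivity goes back to Weinstein \cite{W2}, and the compactness argument in Proposition \ref{propv} is close to the one of Bonheure, Nys and Van Schaftingen \cite{BNV} for weak constant magnetic fields. Expanding the energy exactly around one minimizer is familiar from Ginzburg-Landau theory (e.g.\ \cite{INSZ}), and playing quadratic growth against a Lipschitz bound is a standard device in parametric optimization \cite{BS}. Our contribution is to combine them in the exchange argument \eqref{i1}--\eqref{i2}. Apart from Theorem A and the classical facts recalled at the beginning of Section 2, everything we need is proved below.

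Section 2 constructs the decomposition of minimizers and proves the convergence and decay of their profiles. The two inequalities \eqref{i1} are established in Section 3. In Section 4 we derive \eqref{i2} and deduce Theorem \ref{thm}.

\section{Weighted estimates as $a\nearrow a^*$}

In this section we split a minimizer into its parameters and its profile. From now on the hypotheses of Theorem \ref{thm} are in force, and $a$ runs through a sequence increasing to $a^*$. All estimates are meant for $a$ close enough to $a^*$, with positive constants $c$ and $C$ independent of $a$.

We begin with the classical facts. Put $Q:=w/\sqrt{a^*}$ and
\[
\M:=\Big\{v\in H^1(\R^2,\mathbb C):\ \inte|v|^2dx=1,\ \ \frac{a^*}2\inte|v|^4dx=1\Big\}.
\]
Then $Q\in\M\cap H^2(\R^2)$ solves $-\Delta Q+Q=a^*Q^3$, and $Q+|\nabla Q|\le Ce^{-|x|}$ by \cite{GNN}. The sharp Gagliardo-Nirenberg inequality and the classification of its optimizers \cite{W1,K} (see also \cite{Frank}) say that
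\begin{equation}\label{GN}
\|\nabla v\|_2\ge1\ \ \hbox{on}\ \M,\ \ \hbox{with equality exactly for}\ \ v=e^{i\theta}Q(\cdot-z),\ \ \theta\in\R,\ z\in\R^2.
\end{equation}
We also use the diamagnetic inequality $|(\nabla-i\mathcal A)v|\ge\big|\nabla|v|\big|$ for real vector fields $\mathcal A\in L^2_{loc}$, see \cite[Theorem 7.21]{LL}. Finally, consider on real-valued functions the operators
\[
\mathcal L:=-\Delta+1-w^2,\qquad\mathcal N:=-\Delta+1-3w^2.
\]
By \cite{W2,K,CGNT}, $\mathcal L\ge0$ with $\ker\mathcal L=\R w$, while $\mathcal N$ has exactly one negative eigenvalue, which is simple and has an eigenfunction $\psi_0>0$. Moreover, $\mathcal N\ge0$ on $\psi_0^\perp$ and $\ker\mathcal N=\hbox{span}\{\partial_1w,\partial_2w\}$. It follows that for real $\phi\in H^1(\R^2)\setminus\{0\}$,
\begin{equation}\label{pos}
\begin{aligned}
&\langle\mathcal L\phi,\phi\rangle>0&&\hbox{if}\ \ \inte w\phi\,dx=0,\\
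&\langle\mathcal N\phi,\phi\rangle>0&&\hbox{if}\ \ \inte w^3\phi\,dx=0\ \ \hbox{and}\ \ \inte xw\phi\,dx=0.
\end{aligned}
\end{equation}
To check the second line, choose $t\in\R$ with $\phi-tw\perp\psi_0$. As $\mathcal Nw=-2w^3$, we have
$0\le\langle\mathcal N(\phi-tw),\phi-tw\rangle=\langle\mathcal N\phi,\phi\rangle-2t^2\|w\|_4^4$.
If $\langle\mathcal N\phi,\phi\rangle\le0$, then $t=0$ and $\phi\in\ker\mathcal N$, say $\phi=b\cdot\nabla w$. But then $0=\inte xw\phi\,dx=-a^*b/2$, so that $\phi=0$.

We next record two properties of the trap. The first is
\begin{equation}\label{Vb}
c\big(|x|^p+|x|^2\big)\le V_\Omega(x)\le C|x|^pe^{\gamma|x|}\ \ \hbox{in}\ \ \R^2.
\end{equation}
The lower bound holds for large $|x|$, because $p\le2$ and $V_{\Omega'}(x)\to\infty$ for some $\Omega'>\Omega$. The rest of \eqref{Vb} follows from $(V)$ and the continuity of $V$. Now set
\[
\alp:=\Big(1-\frac a{a^*}\Big)^{\frac1{2+p}},\qquad h_a(x):=\alp^{-p}V_\Omega(\alp x).
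\]
Since $h_a\to h$ locally uniformly and $0\le h_a(x)\le C|x|^pe^{\gamma\alp|x|}$, we get the second property:
\begin{equation}\label{ha}
\sup_{x\in\R^2}e^{-\kappa|x|}\,|h_a(x)-h(x)|\to0\ \ \hbox{as}\ \ a\nearrow a^*,\ \ \hbox{for every}\ \kappa>0.
\end{equation}

For $\xi=(s,y)\in(0,\infty)\times\R^2$, we write $\eps:=\alp/s$ and define
\[
(T_\xi v)(x):=\frac1\eps\,e^{\frac i2\Omega\eps\,y^\perp\cdot x}\,v\Big(\frac x\eps-y\Big),
\qquad D_\eps:=\nabla-\frac i2\Omega\eps^2x^\perp.
\]
The map $T_\xi$ preserves the $L^2$ norm, and $(\nabla-\frac i2\Omega x^\perp)T_\xi v=\eps^{-1}T_\xi D_\eps v$. Completing the square in \eqref{f} thus gives
\begin{equation}\label{FK}
\eps^2F_a(T_\xi v)=K_\xi(v)-\frac a2\inte|v|^4dx,\qquad
K_\xi(v):=\inte\Big[|D_\eps v|^2+\eps^2V_\Omega\big(\eps(x+y)\big)|v|^2\Big]dx.
\end{equation}
On $\M$, the quartic term $\frac a2\|v\|_4^4$ is the constant $a/a^*$. The expanded form of $K_\xi$ is
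\begin{equation}\label{K}
\begin{gathered}
K_\xi(v)=\|\nabla v\|_2^2-\frac{\Omega\alp^2}{s^2}\,\ell(v)+\frac{\Omega^2\alp^4}{4s^4}\|xv\|_2^2+\frac{\alp^{2+p}}{s^2}P_a(\xi,v),\\
P_a(\xi,v):=\inte h_a\Big(\frac{x+y}s\Big)|v(x)|^2dx.
\end{gathered}
\end{equation}
The domain of $K_\xi$ is $T_\xi^{-1}\h$. If $\gamma\eps\le1$, it contains every $v\in H^1$ with $e^{|x|/2}v\in L^2$. We denote by $K_\xi(\cdot,\cdot)$ the associated real symmetric bilinear form. For $\eps\le1$ and bounded $y$, \eqref{Vb} gives $\eps^4|x|^2\le C\eps^2V_\Omega(\eps(x+y))+C$, and therefore
\begin{equation}\label{coer}
K_\xi(\phi)+\frac12\|\phi\|_2^2\ge c\|\phi\|_{H^1}^2\ \ \hbox{for all}\ \ \phi\in T_\xi^{-1}\h,
\end{equation}
where $\|\phi\|_{H^1}^2:=\|\nabla\phi\|_2^2+\|\phi\|_2^2$.

\begin{prop}\label{prop}
Let $u_a$ be a minimizer of $e_F(a)$. Along a subsequence, and after multiplying $u_a$ by a constant phase, we have $u_a=T_{\xi_a}v_a$, where $\xi_a=(s_a,y_a)$ stays in a compact subset of $(0,\infty)\times\R^2$ and the following hold.
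\begin{enumerate}
\item[(i).] $v_a\in\M$, \ $\inte x|v_a|^2dx=0$ \ and \ $\inte Q\im v_a\,dx=0$.
\item[(ii).] $v_a\to Q$ in $H^2(\R^2,\mathbb C)$, \ $\|e^{|x|/2}v_a\|_{H^1}\le C$ \ and \ $\|e^{|x|/4}(v_a-Q)\|_2\to0$.
\item[(iii).] There are real numbers $\lambda_a\to1$ such that
\begin{equation}\label{EL}
K_{\xi_a}(v_a,\phi)+\re\inte\big(\lambda_a-a|v_a|^2\big)v_a\bar\phi\,dx=0\ \ \hbox{for all}\ \ \phi\in T_{\xi_a}^{-1}\h.
\end{equation}
\end{enumerate}
\end{prop}

\noindent{\bf Proof.} 1. {\em The scale.} Define $\eps=\alp/s_a$ by $\eps^{-2}=\frac{a^*}2\|u_a\|_4^4$, so that $T_{(s_a,y)}^{-1}u_a\in\M$ for every $y$. We bound $e_F(a)$ from below by \eqref{FK}, the diamagnetic inequality and \eqref{GN}, and from above by $F_a(T_{(1,0)}Q)$. This yields
\[
\alp^ps_a^2+\inte V_\Omega|u_a|^2dx\le e_F(a)\le\alp^p+\frac{\Omega^2\alp^2}4\|xQ\|_2^2+\alp^p\inte h_aQ^2dx\le C\alp^p.
\]
Hence $s_a\le C$ and, by \eqref{Vb},
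\begin{equation}\label{mom}
\inte\big(|x|^p+|x|^2\big)|u_a|^2dx\le C\alp^p.
\end{equation}
In particular, half of the mass of $u_a$ lies in a ball of radius $C\alp$. The Cauchy-Schwarz inequality on this ball gives $\frac14\le C\alp^2\|u_a\|_4^4$, which means $s_a\ge c$.

2. {\em Compactness.} Let $y_a$ be any bounded sequence in $\R^2$, and put $\xi_a:=(s_a,y_a)$ and $v_a:=T_{\xi_a}^{-1}u_a\in\M$. Then $K_{\xi_a}(v_a)=a/a^*+\eps^2e_F(a)\to1$. By \eqref{mom}, we have $\inte|x|^p|v_a|^2dx\le C$ and $\eps^2\|xv_a\|_2\to0$. The latter implies $\limsup\|\nabla v_a\|_2\le1$. By the former and Rellich's theorem, a subsequence of $v_a$ converges to some $v_0$, weakly in $H^1$ and strongly in $L^q$ for all $2\le q<\infty$. Thus $v_0\in\M$ and $\|\nabla v_0\|_2\le1$, so that $v_0=e^{i\theta}Q(\cdot-z)$ by \eqref{GN}. The Euler-Lagrange equation of $v_a$ is \eqref{EL}, and the choice $\phi=v_a$ shows that $\lambda_a=2a/a^*-K_{\xi_a}(v_a)\to1$.

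3. {\em Decay.} Let $\chi:=e^{\min\{|x|,n\}/2}$ with $n\in\mathbb N$, so that $|\nabla\chi|\le\chi/2$. We take $\phi=\chi^2v_a$ in \eqref{EL} and use the identity $\re\big(\overline{D_\eps v}\cdot D_\eps(\chi^2v)\big)=|D_\eps(\chi v)|^2-|\nabla\chi|^2|v|^2$. Since $|v_a|^2\le2|v_0|^2+2|v_a-v_0|^2$, we obtain
\[
\begin{aligned}
K_{\xi_a}(\chi v_a)+\Big(\lambda_a-\frac14\Big)\|\chi v_a\|_2^2&\le a\inte\chi^2|v_a|^4dx
\le2a\|e^{|x|/2}v_0\|_\infty^2+2a\|v_a-v_0\|_4^2\,\|\chi v_a\|_4^2\\
&\le C+o(1)\|\chi v_a\|_{H^1}^2,
\end{aligned}
\]
uniformly in $n$. By \eqref{coer}, $\|\chi v_a\|_{H^1}\le C$. Letting $n\to\infty$ gives $\|e^{|x|/2}v_a\|_{H^1}\le C$, and then $\|e^{|x|/4}(v_a-v_0)\|_2^2\le C\|v_a-v_0\|_2\to0$. Next, \eqref{EL} says that
\[
(1-\Delta)v_a=a|v_a|^2v_a+(1-\lambda_a)v_a-\eps^2\Big[i\Omega\,x^\perp\cdot\nabla v_a+\frac{\Omega^2\eps^2}4|x|^2v_a+V_\Omega\big(\eps(x+y_a)\big)v_a\Big].
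\]
The bracket is bounded in $L^2$ by the weighted estimate, as $V_\Omega(\eps(x+y_a))\le Ce^{|x|/2}$. So the right hand side converges in $L^2$ to $a^*|v_0|^2v_0=(1-\Delta)v_0$, which means that $v_a\to v_0$ in $H^2$.

4. {\em The center and the phase.} Parts 2 and 3 with $y_a=0$ show that $\eps^{-1}\inte x|u_a|^2dx$ is bounded along a subsequence. We now take this vector as $y_a$, and choose the phase of $u_a$ so that $\inte Qv_a\,dx\ge0$. Then (i) holds. We apply parts 2 and 3 once more. In the limit, $\inte x|v_0|^2dx=0$ and $\inte Qv_0\,dx\ge0$. Hence $v_0=Q$, which gives (ii) and (iii). \qed

\section{Analysis of the energy difference \eqref{g}}

This section proves the two inequalities \eqref{i1}. Let $u_{1,a}$ and $u_{2,a}$ be minimizers of $e_F(a)$. We apply Proposition \ref{prop} to both, along a common subsequence, and denote the resulting data by $\xi_j=(s_j,y_j)$, $v_j$ and $\lambda_j$ for $j=1,2$, omitting the index $a$. Fix $R>|y_0|$ so large that $\xi_1$ and $\xi_2$ always lie in the interior of the convex set
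\[
\Lambda:=\big\{(s,y):\ R^{-1}\le s\le R,\ |y|\le R\big\}.
\]
By Proposition \ref{prop} (ii), $T_\xi v_j\in\h$ for all $\xi\in\Lambda$. We can therefore define
\begin{equation}\label{g}
g_a(\xi):=K_\xi(v_2)-K_\xi(v_1),\quad\xi\in\Lambda.
\end{equation}
We also write
\[
\eta:=v_2-v_1,\qquad\sigma:=|v_2|^2-|v_1|^2=\re\big[(\bar v_1+\bar v_2)\eta\big].
\]
The first lemma controls the trap term in \eqref{K}. Its derivatives in $\xi$ are made to fall on the profile.

\begin{lem}\label{lemP}
Let $P_0(s,y):=s^{-p}H(y)/a^*$. Then, as $a\nearrow a^*$,
\begin{equation}\label{P}
\|P_a(\cdot,v_j)-P_0\|_{C^2(\Lambda)}\to0\ \ (j=1,2),\qquad
\|P_a(\cdot,v_2)-P_a(\cdot,v_1)\|_{C^1(\Lambda)}\le C\|\eta\|_{H^1}.
\end{equation}
\end{lem}

\noindent{\bf Proof.} Set $[\rho]_k:=\sum_{|\nu|\le k}\inte e^{|x|/4}|\partial^\nu\rho|\,dx$ and, for continuous $f$,
\[
J[f,\rho](s,y):=\inte f\Big(\frac{x+y}s\Big)\rho(x)dx=s^2\inte f(x)\rho(sx-y)dx.
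\]
For $(s,y)\in\Lambda$ we have $(1+|x|)^2e^{|x|/(8R)}\le Ce^{|sx-y|/4}$. Differentiating the last integral thus gives
\begin{equation}\label{J}
\|J[f,\rho]\|_{C^k(\Lambda)}\le C\,\|e^{-|x|/(8R)}f\|_\infty\,[\rho]_k,\quad k=0,1,2,
\end{equation}
first for $\rho\in C_c^\infty(\R^2)$, and then by density whenever $[\rho]_k<\infty$. The Leibniz rule and the Cauchy-Schwarz inequality show that
\[
[\phi\bar\psi]_1\le C\|\phi\|_{H^1}\|e^{|x|/4}\psi\|_{H^1},\qquad
[\phi\bar\psi]_2\le C\|\phi\|_{H^2}\|e^{|x|/4}\psi\|_{H^1}+C\|e^{|x|/4}\phi\|_2\|\psi\|_{H^2}.
\]
We apply these bounds to the pairs $(\phi,\psi)=(\eta,v_1+v_2)$, $(Q,Q)$ and $(v_j-Q,v_j+Q)$. By Proposition \ref{prop} (ii), we get $[\sigma]_1\le C\|\eta\|_{H^1}$, $[Q^2]_2<\infty$ and $\big[|v_j|^2-Q^2\big]_2\to0$. In particular, $P_0=J[h,Q^2]$ is of class $C^2$. Since
\[
P_a(\cdot,v_j)-P_0=J\big[h_a,|v_j|^2-Q^2\big]+J[h_a-h,Q^2],\qquad P_a(\cdot,v_2)-P_a(\cdot,v_1)=J[h_a,\sigma],
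\]
both claims follow from \eqref{ha} and \eqref{J}. \qed

\vskip 0.05truein
We now keep the profile fixed and vary the parameters.

\begin{lem}\label{lemxi}
As $a\nearrow a^*$, we have $g_a(\xi_2)\le-c\,\alp^{2+p}|\xi_2-\xi_1|^2$.
\end{lem}

\noindent{\bf Proof.} By \eqref{FK} and \eqref{K}, the function $G_j(\xi):=F_a(T_\xi v_j)$ is given by
\begin{equation}\label{G}
G_j(s,y)=\frac{s^2}{\alp^2}\Big(\|\nabla v_j\|_2^2-\frac a{a^*}\Big)-\Omega\,\ell(v_j)+\frac{\Omega^2\alp^2}{4s^2}\|xv_j\|_2^2+\alp^pP_a(\xi,v_j).
\end{equation}
It attains its minimum $e_F(a)$ over $\Lambda$ at the interior point $\xi_j$. Only the last term of \eqref{G} depends on $y$, so $G_j(s_j,y_j)\le G_j(s_j,y_0)$ and \eqref{P} imply $H(y_j)\le H(y_0)+o(1)$. Hence $y_j\to y_0$ for $j=1,2$.

At the non-degenerate minimum point $y_0$, we have $\nabla H(y_0)=0$ and $D^2H(y_0)>0$. Therefore
\[
D^2P_0(s,y_0)=\frac1{a^*}\begin{pmatrix}p(p+1)s^{-p-2}H(y_0)&0\\0&s^{-p}D^2H(y_0)\end{pmatrix}
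\]
is positive definite, uniformly in $s\in[R^{-1},R]$. By \eqref{P} and $y_j\to y_0$, it follows that $D^2P_a(\cdot,v_1)\ge cI$ on the segment joining $\xi_1$ and $\xi_2$. The first three terms of \eqref{G} are convex in $s$, because $\|\nabla v_j\|_2\ge1$ by \eqref{GN}. Thus $D^2G_1\ge c\alp^pI$ on that segment. As $\nabla G_1(\xi_1)=0$ and $G_1(\xi_1)=e_F(a)=G_2(\xi_2)$, Taylor's formula yields
\[
c\,\alp^p|\xi_2-\xi_1|^2\le G_1(\xi_2)-G_1(\xi_1)=G_1(\xi_2)-G_2(\xi_2)=-\frac{s_2^2}{\alp^2}\,g_a(\xi_2).
\]
Since $s_2\le R$, the lemma is proved. \qed

\vskip 0.05truein
Next we keep the parameters fixed and vary the profile.

\begin{prop}\label{propv}
As $a\nearrow a^*$, we have $g_a(\xi_1)\ge c\|\eta\|_{H^1}^2$.
\end{prop}

\noindent{\bf Proof.} By \eqref{EL}, $v_1$ lies in the kernel of the quadratic form $B(\phi):=K_{\xi_1}(\phi)+\inte(\lambda_1-a|v_1|^2)|\phi|^2dx$. Hence
\[
B(\eta)=B(v_2)-B(v_1)=g_a(\xi_1)+\inte\big(\lambda_1-a|v_1|^2\big)\sigma\,dx.
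\]
Because $v_1,v_2\in\M$, we have $\inte\sigma\,dx=0$ and $\inte(2|v_1|^2+\sigma)\sigma\,dx=0$. We arrive at the exact identity
\begin{equation}\label{id}
g_a(\xi_1)=N_a^2-a\inte|v_1|^2|\eta|^2dx-\frac a2\inte\sigma^2dx,\qquad N_a:=\big(K_{\xi_1}(\eta)+\lambda_1\|\eta\|_2^2\big)^{1/2}.
\end{equation}
By \eqref{coer}, $N_a\ge c\|\eta\|_{H^1}$. It therefore suffices to show that every subsequence on which $\eta\ne0$ has a further subsequence on which $g_a(\xi_1)/N_a^2$ has a positive limit.

The functions $\zeta_a:=\eta/N_a$ are bounded in $H^1$, so we may assume that $\zeta_a\rightharpoonup\zeta=\zeta_1+i\zeta_2$ weakly in $H^1$, with $\zeta_1$ and $\zeta_2$ real. For $\eps=\alp/s_1$, we have $\|D_\eps\zeta_a\|_2^2+\lambda_1\|\zeta_a\|_2^2\le1$, and $D_\eps\zeta_a\to\nabla\zeta$ in distributions, hence weakly in $L^2$. Thus $\|\zeta\|_{H^1}\le1$. Moreover, $Q\zeta_a\to Q\zeta$ in $L^2$ by Rellich's theorem and the decay of $Q$, while $\|(v_j-Q)\zeta_a\|_2\le\|v_j-Q\|_4\|\zeta_a\|_4\to0$. Consequently,
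\[
\bar v_j\zeta_a\to Q\zeta\quad\hbox{and}\quad\sigma/N_a\to2Q\zeta_1\quad\hbox{strongly in}\ L^2(\R^2).
\]
Since $a^*Q^2=w^2$, we deduce from \eqref{id} that
\begin{equation}\label{lim}
\frac{g_a(\xi_1)}{N_a^2}\to1-\inte w^2\big(3\zeta_1^2+\zeta_2^2\big)dx
=\big(1-\|\zeta\|_{H^1}^2\big)+\langle\mathcal N\zeta_1,\zeta_1\rangle+\langle\mathcal L\zeta_2,\zeta_2\rangle.
\end{equation}
On the other hand, Proposition \ref{prop} (i) gives
\[
\inte\big(|v_1|^2+|v_2|^2\big)\frac\sigma{N_a}\,dx=0,\qquad\re\inte x(\bar v_1+\bar v_2)\zeta_a\,dx=0,\qquad\inte Q\im\zeta_a\,dx=0.
\]
By Proposition \ref{prop} (ii), $|v_j|^2\to Q^2$ and $xv_j\to xQ$ in $L^2$. Passing to the limit, we find
\[
\inte w^3\zeta_1\,dx=0,\qquad\inte xw\zeta_1\,dx=0,\qquad\inte w\zeta_2\,dx=0.
\]
In view of \eqref{pos}, the three terms on the right of \eqref{lim} are nonnegative. The first is positive if $\zeta=0$, and one of the other two is positive if $\zeta\ne0$. The limit in \eqref{lim} is therefore positive. \qed

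\section{Proof of Theorem \ref{thm}}

It remains to see that $g_a$ varies too slowly for Lemma \ref{lemxi} and Proposition \ref{propv} to hold with two different minimizers.

\vskip 0.05truein
\noindent{\bf Proof of Theorem \ref{thm}.} Minimizers exist by Theorem A. If uniqueness fails, then along some sequence $a\nearrow a^*$ there are minimizers $u_{1,a}$ and $u_{2,a}$ which are not related by a constant phase. We apply Section 3 to them and keep its notation.

\vskip 0.05truein
\noindent{\em Step 1.} We show that
\begin{equation}\label{grad}
\sup_{\xi\in\Lambda}|\nabla g_a(\xi)|\le o(\alp^2)\|\eta\|_{H^1}\ \ \hbox{as}\ \ a\nearrow a^*.
\end{equation}
The term $\|\nabla v\|_2^2$ in \eqref{K} does not depend on $\xi$. So \eqref{K} and \eqref{P} give
\[
|\nabla g_a|\le C\alp^2|\ell(v_2)-\ell(v_1)|+C\alp^4\inte|x|^2|\sigma|\,dx+C\alp^{2+p}\|\eta\|_{H^1}\ \ \hbox{in}\ \ \Lambda.
\]
Here $\inte|x|^2|\sigma|\,dx\le C\|\eta\|_2$ by Proposition \ref{prop} (ii). Integration by parts shows that the real bilinear form $(\phi,\psi)\mapsto\im\inte\bar\phi\,x^\perp\cdot\nabla\psi\,dx$ is symmetric, and $Q$ lies in its kernel because $x^\perp\cdot\nabla Q=0$. Hence
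\[
|\ell(v_2)-\ell(v_1)|=\Big|\im\inte(\bar v_1+\bar v_2-2Q)\,x^\perp\cdot\nabla\eta\,dx\Big|
\le\|x(v_1+v_2-2Q)\|_2\|\nabla\eta\|_2\le o(1)\|\eta\|_{H^1},
\]
again by Proposition \ref{prop} (ii). This proves \eqref{grad}.

\vskip 0.05truein
\noindent{\em Step 2.} Since $p\le2$, we have $\alp^{2+p}\ge\alp^4$. Proposition \ref{propv}, Lemma \ref{lemxi} and \eqref{grad} now give
\[
\begin{aligned}
c\Big(\|\eta\|_{H^1}^2+\alp^4|\xi_2-\xi_1|^2\Big)\le g_a(\xi_1)-g_a(\xi_2)
&\le o(1)\,\|\eta\|_{H^1}\cdot\alp^2|\xi_2-\xi_1|\\
&\le o(1)\Big(\|\eta\|_{H^1}^2+\alp^4|\xi_2-\xi_1|^2\Big).
\end{aligned}
\]
For $a$ close to $a^*$ this forces $\eta=0$ and $\xi_1=\xi_2$, so that $T_{\xi_1}v_1=T_{\xi_2}v_2$. Thus $u_{1,a}$ and $u_{2,a}$ agree up to a constant phase, contrary to their choice. \qed

\end{document}
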